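# Can a Panel Method Be Less Sensitive to Functional Form than Difference-in-Differences?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roth and Sant'Anna (2023) showed that parallel trends survives every monotonic transformation of the outcome only under restrictive conditions. We ask whether another method could do better. We consider every rule that imputes a group's untreated mean from its covariates and pre-treatment means, including nonlinear difference-in-differences, synthetic control, factor models and machine-learning forecasts. If any such rule is valid for a non-negligible set of transformations, then time-weighted parallel trends holds for the whole distribution function, conditional on finitely many pre-treatment moments. Our main result needs no validity assumption. When error is averaged over transformations, some time-weighted difference-in-differences conditional on $K$ pre-treatment moments does essentially as well as any given rule, up to a factor $1+\delta$ and for all but a fraction $\delta$ of groups. The number $K$ depends on neither the rule nor the population.

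## 1 Introduction

This paper asks whether dependence on functional form is a defect of difference-in-differences (DiD) that a better method could avoid. Roth and Sant'Anna (2023) proved that parallel trends holds for all strictly monotonic transformations exactly when it holds for cumulative distribution functions (CDFs). Untreated outcomes must then be a mixture of a randomized and a stationary component. A researcher who doubts this might turn to synthetic control, interactive fixed effects or a flexible forecast. These methods can be refitted to each transformation, so they may seem to escape the restriction.

We give two results, which cover every measurable method based on a group's covariates and pre-treatment means.

The first concerns exact validity. Suppose some method is valid for a non-negligible set of transformations. Then time-weighted parallel trends of CDFs holds conditional on finitely many pre-treatment moments, and so does a version of the mixture representation. With two periods, one moment is enough.

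The second, our main result, applies when no method is valid. We measure a method by its root mean squared error over a prior on the functional form. For every method, there is a time-weighted DiD, matched on a bounded number of pre-treatment moments, that does essentially as well for nearly every group. This holds whatever the counterfactual distributions are, without any model for outcomes or selection. Matched DiD is thus an approximately complete class: the advantage of any other method can be reproduced by matching and by weighting periods.

Earlier papers characterize invariance for a given assumption (Akritas and Arnold, 1994; Roth and Sant'Anna, 2023) or propose particular invariant assumptions (Athey and Imbens, 2006). We know of no earlier characterization covering all mean-based methods, and of no such optimality result for DiD. Section 3.1 gives details.

## 2 Model

There is a population of groups, such as states, cohorts or latent types. Periods $1,\dots,d$ precede treatment and period $d+1$ follows it. A group has covariates $Z$, taking values in a standard Borel space, and untreated outcome distributions $P_1,\dots,P_{d+1}$ on $\mathbb R$, with CDFs $F_t$. The joint law of these objects across groups is unrestricted. For a transformation $g$, write
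$$m_t(g)=\int g\,dP_t,\qquad m(g)=(m_1(g),\dots,m_d(g))'.$$
To recover the average treatment effect on the treated (ATT) for the outcome $g(Y)$, one must impute $m_{d+1}(g)$.

**Definition 1.** A *method* is a rule $\varphi(g,Z,m(g))$ for imputing $m_{d+1}(g)$. It is *valid for $g$* if the imputation is correct for almost every group. It is *invariant* if it is valid for all bounded, strictly monotonic $g$.

**Remark 1 (Scope).** The dependence on $g$ is arbitrary. It absorbs whatever the method learns from comparison groups, such as donor weights, factors, a link function or a regression fit. The restriction is that the group being imputed enters only through $Z$ and $m(g)$.

**Definition 2.** Given bounded transformations $g_1,\dots,g_K$, let $A=(Z,m(g_1),\dots,m(g_K))$. A *matched DiD* is an imputation
$$\psi(g)=\sum_{t=1}^d w_t(A)\,m_t(g)+\int g\,d\nu_A,$$
where the real weights $w_t(A)$ and the finite signed measure $\nu_A$ do not depend on $g$.

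For two groups with the same $A$, the rule equates their post-treatment difference with a weighted sum of their pre-treatment differences. The weights need not sum to one. Ordinary DiD has $d=1$, $w_1=1$ and $\nu$ equal to the change in the comparison distribution.

**Uncertainty about functional form.** Fix Borel functions $e_1,e_2,\dots$ with $\sum_j\sup_y|e_j(y)|<\infty$. We assume that their integrals determine a finite signed measure, and that $\sum_j a_je_j=0$ with $a\in\ell^2$ only if $a=0$. Put $g_\xi=\sum_j\xi_je_j$, and let $\gamma$ be the law of independent standard normal coefficients $\xi_j$.

A *prior* is a law $\rho$ for $\xi$ that makes $g_\xi$ strictly monotonic and satisfies $d\rho/d\gamma\le\Lambda$ for some finite $\Lambda$. Methods are assumed jointly measurable in $(\xi,Z,m)$.

For example, let $u$ be an increasing homeomorphism from $\mathbb R$ onto $(0,\pi)$, and take the functions $1$, $u$ and $\sin(ju)/(4j^3)$ for $j\ge1$. Bounding the derivative in $u$ shows that $g_\xi$ is strictly monotonic with $\gamma$-probability at least $1-\pi/12$. Conditioning on monotonicity gives a prior with $\Lambda=3/2$.

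## 3 Invariance of Panel Methods

We begin with exact validity. In (i) and (ii) below, a method may add finitely many fixed pre-treatment moments to its covariates.

**Proposition 3.1.** *The following are equivalent.*

*(i) Some method is valid for a set of transformations of positive prior probability.*

*(ii) Some method is invariant.*

*(iii) For some $g_1,\dots,g_K$ and some $w(A)$ and $\nu_A$, almost every group satisfies*
$$F_{d+1}(y)-\sum_{t=1}^d w_t(A)F_t(y)=\nu_A((-\infty,y])\quad\text{for all }y.\tag{1}$$

*If (i) holds with covariates $Z$, then (iii) holds with $K=d$, for almost every choice of $g_1,\dots,g_d$ from the set in (i).*

*Proof.* Integrating a bounded $g$ against (1) shows that the matched DiD is invariant. So (iii) implies (ii), which implies (i). The remaining claim is proved in Appendix A. ∎

For intuition, suppose that everything is differentiable. Differentiating $m_{d+1}(g)=\varphi(g,Z,m(g))$ at $g_1$ in a direction $h$ expresses $m_{d+1}(h)$ as an affine function of $m(h)$, with coefficients determined by $(Z,m(g_1))$. The proposition shows that no irregular method avoids this conclusion.

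**Proposition 3.2.** *Condition (1) holds for some $w,\nu$ if and only if almost every group has a distribution $H$ such that*
$$\sum_{t\le d+1}p_tP_t=\theta_1G_1+(1-\theta_1)H,\qquad \sum_{t\le d}q_tP_t=\theta_0G_0+(1-\theta_0)H.\tag{2}$$
*Here the probability vectors $p,q$, the shares $\theta_0,\theta_1\in[0,1]$ and the distributions $G_0,G_1$ depend only on $A$, with $p_{d+1}>0$ and $\theta_0<1$.*

*Proof.* Eliminating $H$ from (2) gives (1). For the converse we adapt the common-minorant argument of Roth and Sant'Anna. Let $c=(-w',1)'$, $\mu_1=\sum_t c_t^+P_t$ and $\mu_0=\sum_t c_t^-P_t$. Then $\mu_1-\mu_0=\nu_A$, so
$$\mu_1=\nu_A^++\mu_0\wedge\mu_1,\qquad \mu_0=\nu_A^-+\mu_0\wedge\mu_1.$$
The total mass of each term depends only on $A$. If $\mu_0\wedge\mu_1\ne0$, normalizing the terms gives (2). Otherwise, let $p$ be proportional to $c^+$, and take $\theta_1=1$, $\theta_0=0$, $q_1=1$ and $H=P_1$. ∎

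After conditioning on $A$ and pooling periods, the three sources of invariance found for DiD are therefore the only sources for any method.

**Case 1: Random assignment ($\theta_1=1$).** All groups with the same $A$ share the first pooled distribution in (2). This includes pure matching, where $w=0$.

**Case 2: Stationarity ($\theta_0=\theta_1=0$).** Each group has the same distribution in the two pooled periods.

**Case 3: A mixture.** One component is common to groups with the same $A$. The other is specific to the group and is the same in both pooled periods.

**Example 1 (Nonlinear DiD).** Let $d=1$. Suppose that for each $g$ the means follow parallel trends after some invertible link function, as in Wooldridge (2023). The link may be unknown and may vary with $g$. Then (1) holds conditional on a single pre-treatment mean. The conditioning cannot be dropped, since with a binary outcome every link is compatible with invariance.

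Exact validity is a knife-edge property. Proposition 3.1 leaves open whether some method could be nearly valid across functional forms while every matched DiD does much worse. Our main result rules this out.

For a given group, regard $\varphi$, $\psi$ and $m_{d+1}$ as functions of $\xi$, and let $\|\cdot\|$ be the $L^2(\rho)$ norm. The group's error is
$$R(\varphi)=\|\varphi-m_{d+1}\|.$$
We take this to be finite, since groups with infinite error can be discarded. Let $\Pi$ be the orthogonal projection in $L^2(\rho)$ onto the linear functions $a\cdot\xi$, $a\in\ell^2$.

**Proposition 3.3 (Complete class theorem).** *For each $\delta\in(0,1)$ there is an integer $K\le(Cd\Lambda/\delta)^C$, with $C$ an absolute constant, such that the following holds. For every population, every method $\varphi$ and every $\tau>0$, there is a matched DiD $\psi$ based on $K$ strictly monotonic transformations such that*
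$$\|\psi-\Pi\varphi\|\le\delta\,\|\varphi-\Pi\varphi\|+\tau\tag{3}$$
*on a set $\mathcal E$ of groups of probability at least $1-\delta$. The construction uses only $\varphi$, the prior and the law of $(Z,P_1,\dots,P_d)$. For every group in $\mathcal E$, whatever its counterfactual distribution $P_{d+1}$,*
$$R(\psi)\le\sqrt{1+\delta^2}\;R(\varphi)+\tau.\tag{4}$$

*Proof.* Appendix B proves (3). Since $m_{d+1}$ is linear in $\xi$,
$$R(\varphi)^2=\|\Pi\varphi-m_{d+1}\|^2+\|\varphi-\Pi\varphi\|^2.$$
The triangle inequality, (3) and Cauchy–Schwarz give (4). ∎

The number $K$ does not depend on $\tau$ or on the size of the errors. The guarantee is thus effectively multiplicative, however accurate $\varphi$ may be.

True means are linear in $g$, so the nonlinear part $\varphi-\Pi\varphi$ of a method is pure error. The linear part $\Pi\varphi$ could depend in a complicated way on the group's entire pre-treatment distributions. The content of (3) is that it is a matched DiD, up to a small fraction of that pure error.

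**Remark 2 (The ATT).** Let $\mathcal T\subset\mathcal E$ be any treated subpopulation with $\mathbb E[R(\varphi)\mid\mathcal T]<\infty$. Because $\Pi$ is a linear contraction that fixes $m_{d+1}$, (3) gives
$$\big\|\mathbb E[\psi-m_{d+1}\mid\mathcal T]\big\|\le\big\|\mathbb E[\varphi-m_{d+1}\mid\mathcal T]\big\|+\delta\,\mathbb E[R(\varphi)\mid\mathcal T]+\tau.$$
The two norms are the root mean squared biases for the ATT. So $\psi$ also inherits any cancellation of errors across groups, for all selection rules within $\mathcal E$ at once. Membership in $\mathcal E$ depends only on a group's pre-treatment data.

**Example 2 (Matching alone is not enough).** Let $d=1$ and $P_2=P_1$, with no covariates and $P_1$ uniform on the simplex over $K+2$ points. Ordinary DiD has zero error. Any $K$ moments are constant along some direction in the simplex. On each line in that direction, a rule with $w=0$ has error at most $\tau$ only on an interval of length $O(\tau)$. It therefore satisfies (4) for at most an $O(\tau)$ fraction of groups. Differencing is essential to the theorem.

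### 3.1 Relationship to Prior Work

**Remark 3 (Invariance and DiD).** Akritas and Arnold (1994) proposed additivity of CDFs as an invariant no-interaction hypothesis. Roth and Sant'Anna (2023) characterized invariance of parallel trends. They also noted that identifying the ATT for all transformations requires identifying the counterfactual distribution. Proposition 3.1 says what form this identification must take for a mean-based method.

The ingredients of Definition 2 are familiar: matching in Heckman, Ichimura and Todd (1997), quasi-differencing in Holtz-Eakin, Newey and Rosen (1988), and time weights in Arkhangelsky et al. (2021). Ryu (2026) also treats the transformation as unknown, and studies the sign of the effect over the Box–Cox family.

**Remark 4 (Distributional methods).** Changes-in-changes (Athey and Imbens, 2006) and distribution regression (Fernández-Val et al., 2024; Wied, 2026) use a group's entire pre-treatment distribution. They are not methods in the sense of Definition 1. Our results do apply after any fixed relabeling of pre-treatment outcomes. Relabeling by the comparison population's quantile map turns changes-in-changes into Case 2.

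**Remark 5 (Mathematical antecedents).** Random projections of high-dimensional vectors are often nearly Gaussian, with nearly linear conditional means (Diaconis and Freedman, 1984; Hall and Li, 1993; Reeves, 2017). Those results assume conditions such as concentration of norms and inner products. We partition an arbitrary population into strata where such conditions hold, and then show that boundedly many moments suffice to choose among the resulting rules.

The two-copy calculation in Lemma B.1 follows this literature. The partition is inspired by the density-restoring partitions of Göös, Pitassi and Watson (2017). We also use Huber's (1981) joint estimation of regression and scale, and a tournament in the style of Lugosi and Mendelson (2020). Appendix A applies a theorem of De Philippis and Rindler (2016) to a tensor like those Serre (2018) uses for kinetic equations.

### 3.2 Testable Implications of Invariance

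Draw $g_1,\dots,g_d$ from the prior, form $A$, and define among comparison groups
$$\sigma^2=\mathbb E\Big[\min_{w\in\mathbb R^d}\sum_j\operatorname{Var}\big(m_{d+1}(e_j)-w'm(e_j)\mid A\big)\Big].$$
This vanishes exactly when (1) holds for those groups, and it is identified when their distributions are observed. If any method with covariates $Z$ is invariant, then $\sigma^2=0$ for almost every draw. A single restriction can thus falsify the invariance of all such methods together. We do not develop sampling theory for it here.

### 3.3 Extensions

**Shocks and sampling error.** Proposition 3.3 places no restriction on the $P_t$. They may contain group-by-period shocks or be empirical distributions.

**Other summaries.** Its proof uses only that $m(g_\xi)$ is a $d$-vector that is linear in $\xi$, with coefficients bounded in $\ell^2$. The index $t$ may therefore also run over subgroups or related outcomes.

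**What remains open.** Our polynomial bound on $K$ is far too large to use in practice, and we do not know the best bound. Proposition 3.3 compares errors averaged over a prior. It makes no claim about the worst-case transformation or about the cost of estimating $\psi$.

## 4 Implications for Applied Work

A researcher who is unsure of the functional form has three options. First, she can work with pre-treatment means. At the population level she then loses almost nothing by restricting attention to matched DiD. Claiming that a synthetic control or factor model is valid for every group and every transformation commits her to (1), which can be examined on comparison groups. Second, she can use entire pre-treatment distributions and defend a distributional model such as changes-in-changes. Third, she can defend one functional form on substantive grounds. Switching from DiD to a more flexible mean-based method does not remove the need for one of these arguments.

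## Appendix A: Proof of Proposition 3.1

Let $X$ be the $d\times\infty$ matrix with entries $m_t(e_j)$, so that $m(g_\xi)=X\xi$. Let $X^+$ also include the row for period $d+1$.

Suppose (i) holds, and absorb any extra moments into $Z$. The set $\mathcal V$ of $\xi$ for which $\varphi$ is valid is measurable and has $\gamma(\mathcal V)>0$. Draw $\xi^1,\dots,\xi^d$ from $\gamma$, independently of each other and of the group. For $0\le i\le d$, put
$$\mathcal F_i=\sigma(Z,\ \xi^l,\ X^+\xi^l:\ l\le i),\qquad V_i=\sum_j\operatorname{Var}(X^+_{\cdot j}\mid\mathcal F_i),\qquad W_i=\operatorname{range}V_i.$$
The columns of $X^+-\mathbb E[X^+\mid\mathcal F_i]$ lie in $W_i$ almost surely, so $W_{i+1}\subset W_i$. Let $u$ be the last coordinate vector of $\mathbb R^{d+1}$.

We claim that $W_{i+1}\ne W_i$ almost surely on the event $\{u\in W_i,\ \xi^{i+1}\in\mathcal V\}$. Work under a regular conditional law given $\mathcal F_i$, and write $\bar X=\mathbb E[X^+\mid\mathcal F_i]$. Let $\mathcal N_\xi$ be the set of $v\in W_i$ for which $v+\bar X\xi$ lies on the graph of $\varphi(g_\xi,Z,\cdot)$. A line parallel to $u$ meets this set at most once, so it is Lebesgue-null in $W_i$. For $\xi\in\mathcal V$, validity places $(X^+-\bar X)\xi$ in $\mathcal N_\xi$. By Lemma A.1, $V_{i+1}$ is singular on $W_i$, which proves the claim.

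Now restrict to the event that every $\xi^i$ lies in $\mathcal V$. If $u\in W_d$, the dimension has dropped $d$ times, so $W_d=\operatorname{span}(u)$. Then $X$ is known given $\mathcal F_d$. By validity, the last rows of two conditionally independent copies of $X^+$ have the same product with almost every $\xi\in\mathcal V$. A nonzero linear function of $\xi$ vanishes with $\gamma$-probability zero, so these rows coincide. This gives $V_d=0$, a contradiction.

Hence $u\notin W_d$. The projection $c$ of $u$ onto $\ker V_d$ has last coordinate $|c|^2>0$. Put $w_t=-c_t/c_{d+1}$. The signed measure $P_{d+1}-\sum_tw_tP_t$ and its conditional expectation given $\mathcal F_d$ assign the same integral to every $e_j$, so they are equal.

Finally, fix $\xi^1,\dots,\xi^d\in\mathcal V$ outside a null set, using Fubini's theorem. Validity makes each $X^+\xi^l$ a function of $A$. So $w$ and this conditional expectation are functions of $A$, which is (1). ∎

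**Lemma A.1.** *Let $M$ be a random $r\times\infty$ matrix, independent of $\xi\sim\gamma$, with $\sum_j|M_{\cdot j}|$ bounded. Let $\mathcal N\subset\mathbb R^{\mathbb N}\times\mathbb R^r$ be a Borel set whose sections $\mathcal N_\xi$ are Lebesgue-null. Then $\sum_j\operatorname{Var}(M_{\cdot j}\mid\xi,M\xi)$ is singular almost surely on $\{M\xi\in\mathcal N_\xi\}$.*

*Proof.* We use Corollary 1.13 of De Philippis and Rindler (2016): if $\mathbf M$ is a finite $n\times n$ matrix-valued measure on $\mathbb R^n$ whose distributional divergence is a finite measure, then $d\mathbf M/d|\mathbf M|$ has rank at most $n-1$ almost everywhere with respect to the singular part of $|\mathbf M|$.

Fix $l$ and condition on $(\xi_j)_{j>l}$. Put $\theta=(\xi_1,\dots,\xi_l)'$ and $z=(\theta,M\xi)\in\mathbb R^{l+r}$. The Jacobian $J=\partial z/\partial\theta$ stacks $I_l$ on the first $l$ columns of $M$. Define $\mathbf M(B)=\mathbb E[JJ'\mathbf 1\{z\in B\}]$. For smooth, compactly supported $f$, Gaussian integration by parts gives
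$$\int(\nabla f)'\,d\mathbf M=\mathbb E\big[(\nabla_\theta f(z))'J'\big]=\mathbb E[f(z)\,\theta'J'].$$
So $\operatorname{div}\mathbf M$ is a finite measure.

The relevant section of $\mathcal N$ is null in $\mathbb R^{l+r}$, and $|\mathbf M|$ is equivalent to the law of $z$. Hence $\mathbb E[JJ'\mid z]$ is singular almost surely on the stated event. So is the Schur complement of its block $I_l$, which equals $\sum_{j\le l}\operatorname{Var}(M_{\cdot j}\mid\xi,M\xi)$. The kernels of these partial sums are nonzero subspaces of $\mathbb R^r$ that decrease with $l$, so their intersection is nonzero. ∎

## Appendix B: Proof of Proposition 3.3

We write $|\cdot|$ for Euclidean, $\ell^2$ and operator norms, and $C$ for absolute constants. Let $\zeta\sim N(0,I_d)$ be independent of $\xi$, and put $\omega=(\xi,\zeta)$. Except in Lemma B.1, $\omega$ has law $Q_\rho=\rho\otimes N(0,I_d)$, and $\|\cdot\|$ refers to this law.

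A linear function $h=a\cdot\omega$ is $N(0,|a|^2)$ when $\xi\sim\gamma$. Under $Q_\rho$, therefore,
$$\Pr(|h|\le r)\le\Lambda r/|a|,\qquad \mathbb Eh^2\le\Lambda|a|^2,\qquad \mathbb Eh^4\le3\Lambda|a|^4.\tag{B.1}$$
In particular, $\mathbb E|h|\ge|a|/(4\Lambda)$. With $\kappa=6\Lambda^2$, it follows that
$$|a|\le\kappa\,\mathbb E|h|\le\kappa\|h\|,\qquad \|h\|_4\le\kappa\|h\|,\qquad \Pr(|h|<\|h\|/\kappa)\le\tfrac14.\tag{B.2}$$
Thus the linear functions form a closed subspace. We extend $\Pi$ to the projection onto it, which does not change its action on functions of $\xi$.

Set
$$\varepsilon=\frac{\delta}{9\kappa},\qquad \alpha=\frac12\Big(\frac{\varepsilon}{4\kappa}\Big)^4,\qquad \beta=\frac{\delta\alpha}{3\sqrt\Lambda},$$
and take $k=k(d,\beta)$ from Lemma B.1. For each group, write $f(\xi)=\varphi(g_\xi,Z,X\xi)$ and
$$\Delta=\varepsilon\|f-\Pi f\|+4\tau.$$

**Step 1: Smoothing.** Discard a set of groups of probability at most $\delta$ so that $\|f\|$ is bounded on the rest. Finite sums of products of an indicator in $Z$, an indicator in $\xi$ and a bounded Lipschitz function of $m$ are dense in $L^2$ of any finite measure. Approximate $\varphi$ by such a sum $\varphi^\circ$ under the law of $(\xi,Z,X\xi)$ on the retained groups, and then choose $\eta>0$ small. By Markov's inequality, we can arrange that
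$$f^\circ(\omega)=\varphi^\circ(\xi,Z,X\xi+\eta\zeta)\quad\text{satisfies}\quad\|f^\circ-f\|\le\tau\tag{B.3}$$
outside a set of groups of total probability $2\delta$. No bound below depends on $\eta$ or $\varphi^\circ$.

The function $\varphi^\circ$ depends on $Z$ through a finite partition. We work within one cell, suppress $Z$, and let $\mu$ be the law of $X$ in the cell.

**Step 2: Strata.** For a center $c\in(\ell^2)^d$ and a positive definite $d\times d$ matrix $V$, define a box and its size by
$$B(c,V)=\{x:(x-c)(x-c)'+\eta^2I\preceq V\},\qquad v(B)=(\det V)^{k/2}.$$
Let $U_1$ be the whole space. While $\mu(U_j)>0$, choose $B_j=B(c_j,V_j)$ for which $\mu(B\cap U_j)/v(B)$ is at least half its supremum over boxes. Put $S_j=B_j\cap U_j$ and $U_{j+1}=U_j\setminus S_j$.

The supremum is finite because nonempty boxes have size at least $\eta^{dk}$. It is positive because some box $B_0$ contains the bounded support of $\mu$. By construction,
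$$\mu(B\cap U_j)\le2\mu(S_j)\,v(B)/v(B_j)\quad\text{for every box }B.\tag{B.4}$$
If the process does not stop, then $\mu(S_j)\to0$, and taking $B=B_0$ gives $\mu(U_j)\to0$. Almost every group therefore lies in a unique stratum $S_J$.

**Step 3: One DiD for each stratum.** Fix a stratum with box $B(c,V)$, and put
$$M=V^{-1/2}(X-c),\qquad N=\eta^2V^{-1},\qquad F(\xi,s)=\varphi^\circ(\xi,c\xi+V^{1/2}s).$$
Then $f^\circ=F(\xi,M\xi+N^{1/2}\zeta)$. By (B.4), the law of $M$ within the stratum satisfies the hypotheses of Lemma B.1.

Let $H(r)=\max_{|z|\le1}(zr-z^2/2)$ be Huber's loss, whose derivative clips $r$ to $[-1,1]$. Minimize
$$\int tH\Big(\frac{F-\ell}{t}\Big)\,dQ_\rho(\xi,s)+\frac{\alpha t}{2}$$
over linear functions $\ell(\xi,s)$ and $t\ge\tau$. The objective is convex and continuous. It is coercive by (B.2) and the bound $tH(r/t)\ge\sqrt{\alpha/2}\,|r|-\alpha t/4$, so a minimizer exists. With $\chi=H'((F-\ell)/t)$, the first-order conditions are
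$$\int(\xi,s)\,\chi\,dQ_\rho=0,\qquad \int\chi^2dQ_\rho\le\alpha,$$
with equality in the second when $t>\tau$.

Apply Lemma B.1(ii) to $(d\rho/d\gamma)\chi$, and Lemma B.1(i) to $(d\rho/d\gamma)\chi^2-\int\chi^2dQ_\rho$. Both have Gaussian $L^2$ norm at most $\sqrt\Lambda$. Write $\chi_M(\omega)=\chi(\xi,M\xi+N^{1/2}\zeta)$. By Markov's inequality, all but a fraction $3\beta\sqrt\Lambda/\alpha=\delta$ of the stratum satisfies
$$\Big|\int\omega\,\chi_M\,dQ_\rho\Big|\le\alpha,\qquad \Big|\int\chi_M^2\,dQ_\rho-\int\chi^2dQ_\rho\Big|\le\frac\alpha2.$$

Fix such a group. Evaluate $\ell$ at $s=M\xi+N^{1/2}\zeta$, and let $r=f^\circ-\ell$. Then $\Pr(|r|>t)\le\|\chi_M\|^2\le2\alpha$. The difference $r-t\chi_M$ vanishes where $|r|\le t$ and is bounded by $|r|$ elsewhere. For every linear $h$, Hölder's inequality and (B.2) give
$$|\langle r,h\rangle|\le\kappa\big(t\alpha+(2\alpha)^{1/4}\|r\|\big)\|h\|.$$
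If $t>\tau$, then $\|r\|^2\ge t^2\|\chi_M\|^2\ge t^2\alpha/2$, so $t\alpha\le\sqrt{2\alpha}\,\|r\|$. Otherwise $\kappa t\alpha\le\tau/2$. In both cases, $\|\Pi r\|\le(\varepsilon/2)\|r\|+\tau/2$. Since $\|r\|\le\|\Pi r\|+\|f^\circ-\Pi f^\circ\|$, we obtain
$$\|\Pi f^\circ-\ell\|=\|\Pi r\|\le\varepsilon\|f^\circ-\Pi f^\circ\|+\tau.$$

Now $\ell=w'X\xi+a\cdot\xi+\eta w'\zeta$, where $w$ and $a$ depend only on the stratum. Dropping the last term reduces the distance to $\Pi f$, by orthogonality. The vectors $(e_j(y))_j$, $y\in\mathbb R$, span a dense subspace of $\ell^2$, because only $0$ is orthogonal to all of them. So $a\cdot\xi$ is within $\tau$ of $\int g_\xi\,d\nu$ for some finite signed measure $\nu$.

Together with (B.3), this gives a rule $\psi_j(g)=w_j'm(g)+\int g\,d\nu_j$ for each stratum such that
$$\|\psi_J-\Pi f\|\le\Delta\tag{B.5}$$
outside a set of groups of probability $3\delta$. It remains to choose among these rules using boundedly many moments.

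**Step 4: A bounded list containing the stratum.** Draw $K_1=dk+1$ independent coefficient sequences $\xi^i$ from $\rho$, and put $L=(K_1\Lambda d/\delta)^{1/2}$. Say that a group *passes* test $j$ if
$$|V_j^{-1/2}(X\xi^i-c_j\xi^i)|\le L\quad\text{for all }i\le K_1.$$
This depends on $X$ only through the moments $X\xi^i$. By (B.1) and Markov's inequality, a group fails its own test $J$ with probability at most $\delta$.

Let $\sigma_j(x)=|V_j^{-1/2}(x-c_j)|$. Applying (B.1) along a leading singular vector shows that $x$ passes test $j$ with probability at most $(\Lambda L/\sigma_j(x))^{K_1}$. For $r\ge1$, the set $\{\sigma_j\le r\}$ lies in $B(c_j,4r^2V_j)$, because $\eta^2I\preceq V_j$. So (B.4) gives
$$\mu(U_j\cap\{\sigma_j\le r\})\le2\mu(S_j)(2r)^{dk}.$$
Summing over $\{\sigma_j\le\Lambda L\}$ and the dyadic shells above it yields
$$\Pr(X\in U_j\text{ and }X\text{ passes test }j)\le6(4\Lambda L)^{dk}\mu(S_j).$$

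We have $X\in U_j$ exactly when $j\le J$. The expected number of passed tests with index at most $J$ is therefore at most $6(4\Lambda L)^{dk}$. List the first $n_0=\lceil6(4\Lambda L)^{dk}/\delta\rceil$ passed indices, or all of them if there are fewer. The list contains $J$ with probability at least $1-2\delta$.

**Step 5: Choosing from the list.** Draw $q$ further independent blocks of $b=\lceil(64\kappa/\varepsilon)^4\rceil$ sequences from $\rho$, where $q$ is the smallest odd integer with $3n_0e^{-q/8}\le\delta$. At each draw, the values of $f$ and of every $\psi_j$ are functions of $Z$ and the corresponding moments.

Say that $j$ *beats* $i$ if, in a majority of blocks, the sum of $(f-\psi_j)^2$ is strictly smaller than that of $(f-\psi_i)^2$. Let $\hat d(i,j)$ be the median of $|\psi_i-\psi_j|$ over the first draws of the blocks. The *score* of a listed index $i$ is the largest $\hat d(i,j)$ among listed $j$ that beat it, or zero if there are none. Let $\psi$ be the first listed rule with the lowest score, and let $\psi=0$ if the list is empty.

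Condition on a group satisfying (B.5) and on a list containing $J$. Let $h=\psi_j-\psi_J$, and suppose that $\|h\|>4\Delta$. The difference in squared losses is $W=h^2-2h(f-\psi_J)$. Since $h$ is linear,
$$\mathbb EW\ge\|h\|^2-2\Delta\|h\|\ge\|h\|^2/2.$$
Also $\|f-\psi_J\|\le2\Delta/\varepsilon$, so Hölder's inequality and (B.2) give $\|W\|_{4/3}\le2\kappa\|h\|^2/\varepsilon$.

The inequality of von Bahr and Esseen (1965) states that $\mathbb E|\sum_iW_i|^p\le2\sum_i\mathbb E|W_i|^p$ for independent centered variables and $1\le p\le2$. Thus a block average of $W$ is within $4b^{-1/4}\|W\|_{4/3}$ of its mean in $L^{4/3}$. By Markov's inequality, it is positive with probability at least $3/4$.

Apply Hoeffding's inequality to these block events, and to the medians using (B.2) and Chebyshev's inequality. With probability at least $1-3n_0e^{-q/8}\ge1-\delta$, both of the following hold for all listed $j$:

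- $J$ beats $j$ whenever $\|\psi_j-\psi_J\|>4\Delta$.
- $\|\psi_j-\psi_J\|/\kappa\le\hat d(j,J)\le2\|\psi_j-\psi_J\|$.

The score of $J$ is then at most $8\Delta$, and so is the score of the selected rule. That rule is either within $4\Delta$ of $\psi_J$, or it is beaten by $J$ and hence within $8\kappa\Delta$ of $\psi_J$. Therefore
$$\|\psi-\Pi f\|\le9\kappa\Delta=\delta\|f-\Pi f\|+36\kappa\tau.$$

Use the same $K=K_1+bq$ draws in every covariate cell. The total failure probability, over groups and draws, is at most $6\delta$. By Fubini's theorem, some fixed choice of strictly monotonic transformations fails for at most a fraction $6\delta$ of groups. The selected $(w,\nu)$ is a countably valued measurable function of $A$, so $\psi$ is a matched DiD.

Each of $k$, $b$ and $q=O(\log(3n_0/\delta))$ is bounded by a polynomial in $d\Lambda/\delta$. Replacing $\delta$ by $\delta/6$ and $\tau$ by $\tau/(36\kappa)$ proves (3). ∎

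**Lemma B.1.** *For $\beta\in(0,1)$ there is an integer $k\le Cd^6\beta^{-4}\log(Cd/\beta)$ with the following property. Let $N\succ0$ be a fixed $d\times d$ matrix. Let $M$ be a random element of $(\ell^2)^d$ with $MM'+N\preceq I$ and*
$$\Pr\{(M-b)(M-b)'+N\preceq W\}\le2(\det W)^{k/2}\tag{B.6}$$
*for all $b\in(\ell^2)^d$ and $W\succ0$. Let $Q=\gamma\otimes N(0,I_d)$. For bounded measurable $h(\xi,s)$, put $h_M(\omega)=h(\xi,M\xi+N^{1/2}\zeta)$.*

*(i) If $\int h\,dQ=0$, then $\mathbb E\big|\int h_M\,dQ\big|\le\beta\|h\|_{L^2(Q)}$.*

*(ii) If $h$ is orthogonal in $L^2(Q)$ to all linear functions, then $\mathbb E\big|\int\omega\,h_M\,dQ\big|\le\beta\|h\|_{L^2(Q)}$.*

*Proof.* Write $D=[M,N^{1/2}]$ and $G_b=(M-b)(M-b)'+N$. Tildes denote an independent copy.

*Consequences of (B.6).* If $|b|\le1$, then $G_b\preceq4I$. For $0<r\le1$, round its entries to the nearest multiples of $r/d$ and add $(r/2)I$. This produces one of at most $(10d/r)^{d^2}$ matrices $W$, with $G_b\preceq W\preceq G_b+rI$. A union bound gives
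$$\Pr\{\det(G_b+rI)\le v\}\le2(10d/r)^{d^2}v^{k/2}.\tag{B.7}$$
Fix $t\in(0,1)$. Taking $r=t^2/(2d)$ and using $\det W\le e^{\operatorname{tr}W-d}$, we get
$$\Pr\{\operatorname{tr}G_b\le d-t^2\}\le p:=2(20d^2/t^2)^{d^2}e^{-kt^2/4}.$$
With $b=0$, this gives $\Pr\{|DD'-I|\ge t^2\}\le p$. For $z\in\ell^2$ with $|z|\le1$, let $b$ have $i$th row $\pm tz$ and other rows zero. This gives $\Pr\{|M_i\cdot z|\ge t\}\le2p$, where $M_i$ is the $i$th row of $M$.

Next let $\Gamma=(M-\tilde M)(M-\tilde M)'+2N$, with smallest eigenvalue $\lambda$. If $\lambda\le r$, then $\det(G_{\tilde M}+rI)\le5^dr$. For $r\le25^{-d}$, (B.7) therefore gives $\Pr(\lambda\le r)\le2r^{k/4-2d^2}$. Provided that $k\ge8d^2+8d+12$,
$$\mathbb E(4/\lambda)^{2d+2}\le e^{Cd^2}.\tag{B.8}$$

*A second-moment formula.* Let $\omega\sim Q$ be independent of $M$. Let $T=a_0+a\cdot\omega$, where $a_0$ and $a$ are measurable functions of $M$ with $|a_0|,|a|\le1$. Write $a^\circ$ for the $\ell^2$ part of $a$. Let $u$ be the $Q$-density of the signed measure $B\mapsto\mathbb E[T\,\mathbf 1\{(\xi,D\omega)\in B\}]$, which exists because $N\succ0$. We show that $u$ is nearly affine.

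Let $\tilde\omega=(\xi,\tilde\zeta)$ share $\xi$ with $\omega$, and let $\tilde T=\tilde a_0+\tilde a\cdot\tilde\omega$. Given $(M,\tilde M)$, the vector $y=(D\omega,\tilde D\tilde\omega)$ is Gaussian, with
$$\Sigma=\operatorname{Var}(y)=\begin{pmatrix}DD'&M\tilde M'\\ \tilde MM'&\tilde D\tilde D'\end{pmatrix}\succ0,$$
$$c=\operatorname{Cov}(y,T)=\begin{pmatrix}Da\\ \tilde Ma^\circ\end{pmatrix},\qquad \tilde c=\operatorname{Cov}(y,\tilde T)=\begin{pmatrix}M\tilde a^\circ\\ \tilde D\tilde a\end{pmatrix}.$$
Let $p_\Sigma$ denote the $N(0,\Sigma)$ density, and let $\mathsf J$ be the map $s\mapsto(s,s)$. Writing $u^2$ as an average over two copies of $M$ gives $\int u^2dQ=\mathbb E\,\mathcal I$, where
$$\mathcal I=\int\mathbb E[T\tilde T\mid M,\tilde M,\ y=\mathsf Js]\,\frac{p_\Sigma(\mathsf Js)}{p_I(s)}\,ds.$$
The interchange of integrals is justified below.

The difference of the two halves of $y$ has covariance $\Gamma$. Their average has covariance $(DD'+\tilde D\tilde D')/2-\Gamma/4$. Its conditional covariance given the difference is $\Theta=(\mathsf J'\Sigma^{-1}\mathsf J)^{-1}$, so $\Theta\preceq I-\Gamma/4$. Since $p_\Sigma(\mathsf Js)=p_\Gamma(0)p_\Theta(s)$, we have $p_\Sigma(\mathsf Js)/p_I(s)=\vartheta\,p_\Omega(s)$, where
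$$\Omega=(\Theta^{-1}-I)^{-1},\qquad \vartheta=\big(\det\Gamma\,\det(I-\Theta)\big)^{-1/2}.$$
These satisfy $|\Omega|\le4/\lambda$ and $\vartheta\le(2/\lambda)^d$, and also $\lambda\le4$. Gaussian conditioning now gives
$$\mathcal I=\vartheta\Big\{a_0\tilde a_0+a^\circ\cdot\tilde a^\circ+c'\Sigma^{-1}(\mathsf J\Omega\mathsf J'-\Sigma)\Sigma^{-1}\tilde c\Big\}.\tag{B.9}$$

We have $c'\Sigma^{-1}c\le1$ and $|\Sigma^{-1/2}\mathsf J\Omega\mathsf J'\Sigma^{-1/2}|=1+|\Omega|$. Hence the same integral with $T^2$ or $\tilde T^2$ in place of $T\tilde T$ is at most $\vartheta(2+|\Omega|)\le3(4/\lambda)^{d+1}$. This also bounds the integral with $|T\tilde T|$. By (B.8), Fubini's theorem applies and $u\in L^2(Q)$.

*Evaluating the formula.* Call a pair $(M,\tilde M)$ *good* if $|DD'-I|$ and $|\tilde D\tilde D'-I|$ are at most $t^2$, and every entry of $M\tilde M'$ and $M\tilde a^\circ$ is at most $t$ in absolute value. Conditioning on $\tilde M$ shows that bad pairs have probability at most $6d^2p$.

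Take $t$ smaller than a small constant times $d^{-2}$. On good pairs, $|\Sigma-I|\le2dt$, so $|\Omega-I|=O(dt)$ and $\vartheta=1+O(d^2t)$. Then (B.9) becomes
$$\mathcal I=a_0\tilde a_0+a^\circ\cdot\tilde a^\circ+(Da)\cdot(\tilde D\tilde a)+O(d^2t).$$
On bad pairs we use (B.8) and Cauchy–Schwarz. Altogether,
$$\int u^2dQ\le(\mathbb Ea_0)^2+|\mathbb Ea^\circ|^2+|\mathbb E[Da]|^2+Cd^2t+e^{Cd^2}\sqrt p.$$
Choose $t$ to be a small constant times $\beta^2/d^2$, and $k$ a large constant times $d^2t^{-2}\log(Cd/t)$. The last two terms then sum to at most $\beta^2$, and $k$ obeys the stated bound.

The functions $1$, $\xi_j$ and $s_i$ are orthonormal in $L^2(Q)$. By the definition of $u$, its projection onto their closed span is
$$u_0=\mathbb Ea_0+(\mathbb Ea^\circ)\cdot\xi+\mathbb E[Da]\cdot s.$$
Pythagoras' theorem gives $\|u-u_0\|_{L^2(Q)}\le\beta$, and so
$$\Big|\mathbb E\int T\,h_M\,dQ-\int hu_0\,dQ\Big|\le\beta\|h\|_{L^2(Q)}.$$
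For (i), take $a=0$ and let $a_0$ be the sign of $\int h_M\,dQ$. For (ii), take $a_0=0$ and let $a$ be the unit vector in the direction of $\int\omega h_M\,dQ$, or zero if that vector vanishes. In both cases $\int hu_0\,dQ=0$. ∎
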